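# Tropical enumeration of rational curves with any number of cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a tropical correspondence theorem for rational curves with nodes and any number of ordinary cusps on any toric surface. The curves may be required to pass through points or to be tangent to lines. Each tropical curve is counted with an explicit determinant. The patchworking half of the theorem holds in every genus.

## 1. Introduction

**Known results.** Mikhalkin [Mi] and Shustin [Sh] expressed the number of nodal curves on a toric surface through general points as a weighted count of tropical curves. Shustin also treated curves whose only singularity is one cusp. He pointed out that, for other singularities, the main difficulty is to describe the possible tropical limits.

Ganor [G] considered rational curves with one cusp. Ganor and Shustin [GS] proved the correspondence for **one** cusp and any number of nodes, in any genus. To my knowledge this is the strongest correspondence theorem for cuspidal curves so far. For several cusps, [GS] gives a lower bound for real plane curves of large degree. Takahashi [T] studied the limits of curves with one tacnode. Bertrand, Brugallé and Mikhalkin [BBM] treated tangency to lines for rational plane curves without cusps.

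By other methods, rational plane curves with one cusp were counted in [P, EK, Ko, Z]. Curves with several singular points are counted by universal polynomials [Kaz, LT], which are known explicitly in small codimension. These need a line bundle that is very positive compared with the singularities, so they do not reach rational curves of large degree.

**What is new.**

1. We prove an exact correspondence theorem in genus zero for **any number of cusps** and any Newton polygon.
2. Tangency conditions are allowed. In particular, the theorem computes all characteristic numbers, for points and lines, of rational plane curves of any degree with any number of cusps.
3. In every genus, we determine the exact number of multicuspidal curves that degenerate to each of our tropical curves.

In positive genus this gives only a lower bound for the total count. Limits with elliptic components already occur for one cusp [Sh, GS], and we do not treat them.

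**Method.** We tropicalize the logarithmic Gauss map together with the curve. The number of cusps is recorded by the degree of this map, so the cusps never have to be located.

Several ingredients are borrowed. Curves with Gauss map of degree one are described by Kapranov's Horn uniformization [Kap]. Lifting a curve by its tangent directions is used for enumeration in [EK]. Writing the contact condition as a twisted differential follows the enumeration of contact curves (see [Mu]). Lattice indices serve as weights in [NS]. Our equal-time condition resembles Speyer's well-spacedness [Sp].

## 2. The theorem

### 2.1. The enumerative problem

Let $T=(\mathbb C^*)^2$, and write $a^u=(a^{u_1},a^{u_2})$ for $u\in\mathbb Z^2$. Let $\mathbb P$ be the projective line of one-dimensional subspaces $\ell\subset\mathbb C^2$. Let $Q\cong\mathcal O(1)$ be the bundle with fibres $\mathbb C^2/\ell$.

Fix a list $\Delta=(v_1,\dots,v_n)$ of nonzero vectors in $\mathbb Z^2$ that span $\mathbb R^2$ and sum to zero. A *curve of degree $\Delta$* consists of a smooth connected projective curve $C$ of genus $g$, distinct points $p_1,\dots,p_n$, and a map $f:C\setminus\{p_i\}\to T$ with order $v_i$ at $p_i$. Put
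$$\omega=d\log f,\qquad \gamma=[\omega]:C\to\mathbb P .$$
The map $\gamma$ is the logarithmic Gauss map. If the two components of $\omega$ have $k$ common zeros, counted with multiplicity, then $\gamma$ has degree
$$e=2g-2+n-k .$$
We fix $k$ with $0\le k\le n-4$, so that $e\ge 2g+2$, and put
$$r=n+g-1-k=e+1-g .$$

Let $\Lambda\subset\mathbb Z^2$ be a finite, possibly empty, set of nonzero pairwise non-parallel vectors with sum zero. Its *Horn–Kapranov map* is
$$\phi_\Lambda:\mathbb P\dashrightarrow T,\qquad \phi_\Lambda([w])=\prod_{u\in\Lambda}\det(u,w)^u .$$
Since $\det(w,d\log\phi_\Lambda)=-\sum_u\det(u,dw)=0$,
$$d\log\phi_\Lambda\text{ at the point }\ell\text{ takes values in }\ell. \tag{1}$$

Fix such sets $\Lambda_1,\dots,\Lambda_r$, write $\phi_j=\phi_{\Lambda_j}$, and choose $P_1,\dots,P_r\in T$. A *solution* is a curve of degree $\Delta$ and genus $g$ with $\deg\gamma=e$, together with points $z_j\in C$ such that
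$$f(z_j)=P_j\,\phi_j(\gamma(z_j))\quad\text{in }T,\qquad j=1,\dots,r. \tag{2}$$

If $\Lambda_j=\emptyset$, condition (2) says that the curve passes through $P_j$. Otherwise, by (1), it says that the curve is tangent to the translate by $P_j$ of the image of $\phi_j$. For $\Lambda_j=\{(1,0),(0,1),(-1,-1)\}$ this image is $x+y+1=0$, so we obtain tangency to a general line.

Let $N_{g,k}$ be the number of isomorphism classes of solutions for general $P_j$.

For a convex lattice polygon $\Pi$, let $\Delta(\Pi)$ list the primitive inner normals of its sides, each repeated according to the lattice length of the side. Let $\operatorname{Aut}\Delta$ be the group that permutes equal entries of $\Delta$.

**Proposition 1.** *The number $N_{g,k}$ is finite. If $\Delta=\Delta(\Pi)$, then $N_{g,k}/|\operatorname{Aut}\Delta|$ is the number of irreducible curves of genus $g$ with Newton polygon $\Pi$ that satisfy the $r$ conditions, are transverse to the toric boundary, and have exactly $k$ ordinary cusps and otherwise only nodes.*

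In genus zero, the bound $k\le n-4$ omits only a trivial case. Indeed, $e\ge1$ forces $k\le n-3$. If $k=n-3$, then $\gamma$ is an isomorphism and $f$ is a translate of $\phi_\Delta$.

### 2.2. Diagrams

A *colour* is a point $\ell\in\mathbb P$ spanned by an integer vector. For each colour, fix a basis $X_\ell,Y_\ell$ of $\operatorname{Hom}(\mathbb Z^2,\mathbb Z)$ with $X_\ell|_\ell=0$. Then $\xi_\ell=X_\ell/Y_\ell$ is a coordinate on $\mathbb P$ vanishing at $\ell$. Let $u_j(\ell)$ be the element of $\Lambda_j$ lying in $\ell$, or $0$ if there is none.

Fix $x_1,\dots,x_r\in\mathbb R^2$.

**Definition.** A *diagram* is a finite connected oriented graph $G$ with $b_1(G)=g$, whose unbounded edges (*ends*) point outward. Each edge $E$ has a colour $\ell$ and a *velocity* $v(E)\in\ell\cap\mathbb Z^2$, possibly zero. There are three kinds of vertices.

* **Sources.** There are exactly $e$. A source has no incoming edge. Its outgoing edges have distinct colours, and their velocities sum to zero.
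* **Collisions.** A collision has two incoming and two outgoing edges, all of one colour. The incoming velocities $a,b$ and the outgoing velocities $a',b'$ satisfy
$$a+b=a'+b',\qquad a\ne b,\qquad \{a',b'\}\neq\{a,b\}. \tag{3}$$
* **Marks.** They are numbered $1,\dots,r$. A mark has one incoming and one outgoing edge, of the same colour and velocity.

Exactly $n$ ends are labelled, and the $i$-th has velocity $v_i$. The other ends have velocity zero and do not start at a source.

Each vertex $V$ has a *time* $\tau_V\in\mathbb R$ and a *position* $h(V)\in\mathbb R^2$. Sources have time $0$. For each edge $E$ from $V$ to $V'$ we require
$$\tau_{V'}>\tau_V,\qquad h(V')-h(V)=(\tau_{V'}-\tau_V)\,v(E).$$
If $V$ is the $j$-th mark and has colour $\ell$, we require $h(V)=x_j+\tau_V\,u_j(\ell)$.

One can think of $e$ sources that emit particles at time zero. Two particles moving along the same line may collide and redistribute their momentum. The trajectories form a plane tropical curve.

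Collisions and marks are called *events*. If there are $c$ collisions, there are $2c+r$ bounded edges and $e+c+r$ vertices. Hence $c=e+g-1$, and there are exactly $2e$ events.

### 2.3. Weights

Form $\widehat G$ by adding a vertex $*$ and an edge from $*$ to each mark. For the $j$-th mark, of colour $\ell$, the new edge has colour $\ell$ and velocity $u_j(\ell)$.

Every event $\epsilon$ now has two incoming edges, with velocities $a_\epsilon,b_\epsilon$. Call one of them the *first*; at a mark, take the edge of $G$. Go backwards from $\epsilon$ along each of its two incoming edges, and then keep going backwards along first edges. The two paths end at vertices $S_\epsilon,S'_\epsilon$, each a source or $*$.

Assign a variable $y_S\in\mathbb R^2$ to each source, and put $y_*=0$. Let $R$ be the $2e\times2e$ integer matrix of the linear forms
$$X_{\ell(\epsilon)}\bigl(y_{S_\epsilon}-y_{S'_\epsilon}\bigr),\qquad \epsilon\text{ an event of colour }\ell(\epsilon).$$
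Writing $|\cdot|_{\mathbb Z}$ for lattice length, define
$$m(G)=\frac{|\det R|}{|\operatorname{Aut}G|}\prod_{\epsilon}|a_\epsilon-b_\epsilon|_{\mathbb Z}.$$
Here automorphisms preserve all the data in the definition of a diagram. By Lemma 2 below, $m(G)$ does not depend on the choice of first edges.

**Main Theorem.** *Assume that the $2r$ coordinates of $x_1,\dots,x_r$ are linearly independent over $\mathbb Q$. Let $G$ run over isomorphism classes of diagrams of nonzero weight.*

*(a) In genus zero,*
$$N_{0,k}=\sum_G m(G).$$

*(b) In every genus, each $G$ is the diagram of exactly $m(G)$ solutions, in the sense of §5. In particular, $N_{g,k}\ge\sum_G m(G)$.*

The sum in (a) is a finite combinatorial computation. The tree $G$ has $3e$ vertices. The velocity of an edge is the sum of the $v_i$ ahead of it, and the colour of an event is spanned by $a_\epsilon-b_\epsilon$. The times solve the nonsingular linear system (4) below.

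**Relation to earlier theorems.** Take a trivalent curve from the nodal theorem of [Mi, Sh]. Make its vertices sources, and put a collision $(a,-a)\to(0,0)$ at the midpoint of each bounded edge. The result is a diagram with $k=0$. The rational one-cusp fragments of [GS] appear as a four-valent source and as a collision with exactly one zero velocity.

## 3. Proof of Proposition 1

Curves of degree $\Delta$ and genus $g$ with $\deg\gamma=e$ form a moduli stack of finite type. Let $W$ be an irreducible reduced locally closed substack. Let $W^{(r)}$ be the $r$-th fibre power of its universal curve. Suppose that the map
$$\operatorname{ev}:W^{(r)}\dashrightarrow T^r,\qquad \operatorname{ev}_j=f(z_j)/\phi_j(\gamma(z_j)),$$
is dominant, and let $f\in W$ be general.

Taking the variation of $\log f$ modulo the line $\gamma$ defines a linear map
$$\sigma:T_fW\to H^0(C,\gamma^*Q).$$
Since $e\ge2g+2$, the target has dimension $r$, and it surjects onto $H^0(\gamma^*Q|_Z)$ for every subscheme $Z$ of length at most $3$.

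By (1), the variation of $\log\operatorname{ev}_j$ modulo $\gamma(z_j)$ is the value of $\sigma$ at $z_j$. Since $\operatorname{ev}$ is generically a submersion, $\sigma$ has rank at least $r$. So $\sigma$ is surjective.

Let $F$ be $f$ or one of the maps $f/(\phi_j\circ\gamma)$. By (1), $d\log F$ takes values in $\gamma$, and the variation of $\log F$ modulo $\gamma$ is again $\sigma$.

Suppose that $F$ is constant, with value in $T$, on a subscheme $Z$ of length $2$ or $3$. Stratify the pairs $(f,Z)$ with this property by the multiplicities of $Z$. Since $f$ is general, generic smoothness shows that every tangent vector to $W$ at $f$ lifts to a deformation of the pair within its stratum.

Use local coordinates centred at the moving points of $Z$. In these coordinates, the variation of $\log F$ on $Z$ is a constant vector. Hence $\mathbb C^2\to H^0(\gamma^*Q|_Z)$ is surjective. Therefore $Z$ has length $2$ and $\gamma|_Z$ is an embedding.

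It follows that $F$ is nonconstant. It is birational onto its image, because two general points with the same image would have the same tangent direction.

For $F=f$, a reduced $Z$ gives two smooth transverse branches, hence a node. For a non-reduced $Z$, a linear change of logarithmic coordinates puts the branch in the form $x\sim t^2$, $dy/dx\sim t$. This is an ordinary cusp. The cusps are the common zeros of the components of $\omega$, so there are $k$ of them.

If $\sigma$ had a kernel at general points, a local vector field in the kernel would deform $f$ without moving its image. This is impossible for a birational map. So $\dim W=r$ and $\dim W^{(r)}=2r$.

Thus, for general $P_j$, there are finitely many solutions, and each is a general point of such a $W^{(r)}$. In particular, the tangencies occur at smooth points. By birationality of $f/(\phi_j\circ\gamma)$, the points $z_j$ are determined by $f$.

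Finally, let the $v_i$ be primitive. Each boundary branch is then smooth and transverse to its toric divisor. If the branches at $p_i$ and $p_{i'}$ met for general $f$, then $v_i=v_{i'}$, and every section of $\gamma^*Q$ would take equal values at these two points. This is false. The group $\operatorname{Aut}\Delta$ acts simply transitively on the labellings of the boundary points, and the proposition follows. ∎

## 4. The weight as a lattice index

Let $\mathcal E$ be the set of events of a diagram. Extend $\tau\in\mathbb Z^{\mathcal E}$ by zero to the sources and to $*$. The cochain $E\mapsto(\tau_{V'}-\tau_V)v(E)$ defines a homomorphism
$$A:\mathbb Z^{\mathcal E}\to H^1(\widehat G,\mathbb Z^2)$$
between lattices of rank $2e$.

As a basis of $H_1(\widehat G)$, take $g$ cycles in $G$ and, for each $j\geq2$, a path from mark $1$ to mark $j$ closed up through $*$. The times of the diagram then satisfy
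$$A\tau=(0,\dots,0,\;x_2-x_1,\dots,x_r-x_1). \tag{4}$$

**Lemma 2.** $|\det A|=|\operatorname{Aut}G|\cdot m(G)$.

*Proof.* The first edges form a spanning forest of $\widehat G$. Each of its components contains exactly one source or $*$. Contracting the forest leaves one edge for each event. So $H^1(\widehat G,\mathbb Z^2)$ is the cokernel of the split injection
$$\delta:(\mathbb Z^2)^e\to(\mathbb Z^2)^{\mathcal E},\qquad (\delta y)_\epsilon=y_{S_\epsilon}-y_{S'_\epsilon}.$$

Up to sign, $A$ lifts to the map $\widetilde A$ whose $\epsilon$-component is the difference of the displacements along the two backward paths from $\epsilon$. This component lies in $\ell(\epsilon)$. It equals $\tau_\epsilon(a_\epsilon-b_\epsilon)$ plus terms in the times of earlier events.

Now $|\det A|=|\det(\delta,\widetilde A)|$. Write the $\epsilon$-component in the coordinates $X_{\ell(\epsilon)},Y_{\ell(\epsilon)}$. The matrix $(\delta,\widetilde A)$ becomes block triangular. One diagonal block is $R$. The other is triangular, with diagonal entries $\pm|a_\epsilon-b_\epsilon|_{\mathbb Z}$. ∎

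## 5. The diagram of a solution

Let $K=\mathbb C((\varpi^{\mathbb R}))$ be the field of Hahn series. It is algebraically closed and spherically complete. We write $\operatorname{val}$ for its valuation, $|\cdot|=\exp(-\operatorname{val})$, and a bar for reduction.

Take $P_j=\varpi^{x_j}$. The coordinates of these points have $\mathbb Q$-independent valuations, so they are algebraically independent over $\mathbb C$. Hence there are exactly $N_{g,k}$ solutions over $K$.

We use the following standard facts about Berkovich curves [BR, BPR, ABBR].

* The analytic projective line is a tree. The complement of a connected subgraph with first Betti number $g$ in a curve of genus $g$ is a union of open discs.
* Every non-classical point has a reduction curve, whose points are the tangent directions there.
* Under a map of degree $e$, each point has $e$ preimages counted with local degree. The local degree is the degree of the reduced map. The ramification indices of the reduced map are the stretching factors in the corresponding directions.
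* Each component of the preimage of an open disc or annulus is finite over it.
* The map $h=\operatorname{val}\circ f$ is piecewise linear and balanced. On an annulus where $f$ is invertible, $f=c\,t^v(1+o)$ with $|o|<1$. Here $v$ is both the slope of $h$ and the residue of $\omega$.

Let $\zeta$ be the Gauss point of $\mathbb P^{\rm an}$. For a colour $\ell$ and $0\le\rho\le\infty$, let $\zeta_{\ell,\rho}$ be the point defined by the disc $\operatorname{val}\xi_\ell\ge\rho$. These points form a star $\mathsf S$ centred at $\zeta$, with one ray for each colour.

For a solution over $K$, put
$$\mathsf G=\gamma^{-1}(\mathsf S)\subset C^{\rm an}.$$
A point over $\zeta_{\ell,\rho}$ has time $\rho$ and position $h$, and it has colour $\ell$ if $\rho>0$. Velocities are the derivatives $dh/d\rho$.

We say that the solution *has diagram $G$* if:

* with these data, $\mathsf G$ is obtained from $G$ by adding, at each source, an end of velocity zero for every unused colour;
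* the $i$-th labelled end leads to $p_i$;
* the point $z_j$ retracts to the $j$-th mark.

A solution has at most one diagram. So the Main Theorem follows from Propositions 4 and 5 below.

When the colour is fixed, we drop the index $\ell$, identify velocities with their $Y$-values, and write $\omega_X=X(\omega)$ and $\omega_Y=Y(\omega)$. Thus $\omega_X=(\xi\circ\gamma)\,\omega_Y$. Put
$$\psi_\lambda(t)=\frac{(t-1)(t-\lambda)}t .$$
A direct calculation gives
$$\operatorname{Res}_{t=0}\;\psi_\lambda\Bigl(-\frac at+\frac{a'}{t-1}+\frac{b'}{t-\lambda}\Bigr)dt=(a-b')+(a-a')\lambda. \tag{5}$$

**Lemma 3.** *Let $\eta\in\mathsf G$ be a point of colour $\ell$ at which, for some $q\in K^*$, the function $\xi\circ\gamma/q$ reduces to $\psi_\lambda$, with $\lambda\in\mathbb C^*$. Suppose that the outward slopes of $h$ at $\eta$ lie in $\ell$, equal $-a,-b,a',b'$ in the directions $0,\infty,1,\lambda$, and vanish in all other directions. (If $\lambda=1$, the slope in direction $1$ is $a'+b'$.) Then*
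$$(a-b')+(a-a')\lambda=0 .$$
*If $a\neq b$, then $\lambda\ne1$ and (3) holds.*

*Proof.* The form $\omega_X/q$ reduces to the form in (5). Its residue in direction $0$ vanishes, because the slope in that direction lies in $\ell$. This gives the equation.

Balancing gives $a+b=a'+b'$. If $\lambda=1$, the equation reads $2a=a'+b'$, so $a=b$. If $a$ equals one of $a',b'$, the equation forces it to equal both, and again $a=b$. ∎

## 6. Every rational solution has a diagram

**Proposition 4.** *If $g=0$, every solution over $K$ has a diagram, and its weight is nonzero.*

*Proof.*

**Step 1: $h$ varies only along $\mathsf G$.** Let $\eta$ lie inside a segment on which $h$ has slope $v\ne0$, and let $\ell$ be spanned by $v$. On the corresponding annulus, write $\omega_X=F_X\,dt/t$ and $\omega_Y=F_Y\,dt/t$. Then $|F_X|_\eta<1=|F_Y|_\eta$.

The constant Laurent coefficients of $F_X$ and $F_Y$ are $0$ and the nonzero integer $Y(v)$. Therefore
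$$|\xi\circ\gamma-c|_\eta=|F_X-cF_Y|_\eta\ge|c|\qquad\text{for all }c\in K .$$
Taking for $c$ a centre of the disc $\gamma(\eta)$, we see that this disc contains $0$. So $\gamma(\eta)$ lies on the ray of colour $\ell$.

Consequently, $h$ is constant on each component of $C^{\rm an}\setminus\mathsf G$, and every velocity on $\mathsf G$ lies in its colour.

Call the components of $C^{\rm an}\setminus\gamma^{-1}(\zeta)$ *regions*. Each region lies over a residue disc of $\mathbb P$. Over the disc of a colour $\ell$, the function $X_\ell\circ h$ is constant on the region. Over any other residue disc, $h$ itself is constant.

**Step 2: a dimension count over $\mathbb Q$.** Let $\gamma^{-1}(\zeta)$ have $e'\le e$ points. Let $\mathcal V\subset\mathbb R$ be the $\mathbb Q$-span of the coordinates of their positions.

Since $C^{\rm an}$ is a tree, $\sum_U(|\partial U|-1)=e'-1$, where $U$ runs over the regions. The positions of the points of $\partial U$ lie on one line of rational slope. So $\mathcal V$ is spanned by the two coordinates of one position, together with $|\partial U|-1$ differences for each region. Thus
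$$\dim\mathcal V\le e'+1\le e+1=r. \tag{6}$$

Each $z_j$ lies in some region $U$. If $U$ lies over the disc of $\ell$, then (2) gives
$$h(z_j)=x_j+\operatorname{val}\xi_\ell(\gamma(z_j))\cdot u_j(\ell). \tag{7}$$
Hence $X_\ell(x_j)\in\mathcal V$. If $U$ lies over another residue disc, then $x_j=h(z_j)\in\mathcal V^2$.

So $\mathcal V$ contains a nonzero rational linear form in each $x_j$. These $r$ numbers are independent, and equality holds in (6). We conclude:

* **(i)** The fibre $\gamma^{-1}(\zeta)$ consists of $e$ points of local degree one. Each has exactly one direction of each colour. These points are the sources.
* **(ii)** For a region over the disc of $\ell$, the values of $Y_\ell\circ h$ at its boundary points are affinely independent over $\mathbb Q$. Any other region has just one boundary point.
* **(iii)** No $x_j$ lies in $\mathcal V^2$.

**Step 3: the first meeting.** Fix a colour. For $\tau\ge0$, let $U$ be a component of $\gamma^{-1}\{\operatorname{val}\xi>\tau\}$, of degree $d$ over this disc. Call $U$ *good* if:

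* $\mathsf G$ enters $U$ along $d$ distinct strands, each with stretching factor one;
* along these strands, $Y\circ h=c_i+w_i\rho$, where $c_1,\dots,c_d\in\mathcal V$ are affinely independent over $\mathbb Q$.

We call $Y\circ h$ the *height*. By (i) and (ii), the regions over the disc of our colour are good.

*Claim.* In a good $U$, all stretching factors on $\mathsf G$ are one. There are finitely many branch points of $\mathsf G$ in $U$, and each is a collision whose time lies in $\mathcal V$. Each component of $U\setminus\mathsf G$ has only one boundary point.

We prove the claim in Steps 3–5, by induction on $d$. If $d=1$, then $\gamma$ maps $U$ isomorphically onto the disc, and the claim is clear.

Let $d\ge2$. As long as the $d$ strands are distinct, their points have local degree one. So the strands do not branch. By Step 1 and balancing, their velocities $w_i$ do not change.

A component of $U\setminus\mathsf G$ maps into a component of $\mathbb P^{\rm an}\setminus\mathsf S$. Its boundary points therefore have the same time, and by Step 1 they have the same height.

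Since $U$ is connected, at some time two strands either meet or are joined by such a component. This requires equal heights, which occur at only finitely many times. So there is a first such time $\tau'$. Say the strands are numbers $1$ and $2$. Then
$$c_1-c_2=(w_2-w_1)\tau' .$$
Since $c_1\ne c_2$, we get $w_1\ne w_2$ and $\tau'\in\mathcal V$.

No other pair of strands has equal heights at time $\tau'$. Otherwise a second difference $c_i-c_j$ would be a rational multiple of $\tau'$, contradicting affine independence.

**Step 4: the two strands do meet.** Suppose instead that they reach distinct points $\eta_1,\eta_2$, joined by a component $\mathcal A$ of $U\setminus\mathsf G$. Both points have local degree one.

The boundary of $\mathcal A$ is exactly $\{\eta_1,\eta_2\}$. So $\mathcal A$ is an annulus $|s|<|t|<1$, with $\eta_1$ at $|t|=1$. It maps into a disc $|\xi-\xi_0|<|\xi_0|$.

Put $t'=s/t$ and $\chi=\xi\circ\gamma/\xi_0-1$. Since $h$ is constant on $\mathcal A$, both $\omega_X$ and $\omega_Y$ have residue zero there. So we have expansions
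$$\chi=\chi_0+\sum_{i\ge1}(\chi_it^i+\chi_i't'^i),\qquad 
\omega_Y=\sum_{i\ge1}(y_it^i-y_i't'^i)\frac{dt}t,$$
with all coefficients in the valuation ring.

At $\eta_1$, the reduction $\bar\chi$ has degree one, and $\omega_Y$ reduces to $w_1\,d\bar\chi/(1+\bar\chi)$. Hence $\bar\chi_1\ne0$ and $\bar y_1=w_1\bar\chi_1$. In the same way, $\bar\chi'_1\ne0$ and $\bar y_1'=w_2\bar\chi_1'$. Now
$$\operatorname{Res}_{\mathcal A}(\chi\,\omega_Y)=\sum_{i\ge1}s^i(\chi_i'y_i-\chi_iy_i').$$
After division by $s$, this reduces to $(w_1-w_2)\bar\chi_1\bar\chi_1'\neq0$. But $\chi\,\omega_Y=\omega_X/\xi_0-\omega_Y$ has residue zero. This is a contradiction.

**Step 5: the induction.** So strands $1$ and $2$ meet at a point $\eta$ of local degree two. After rescaling, $\xi\circ\gamma$ reduces at $\eta$ to a function with two simple poles, which we may normalize to be $\psi_\lambda$. Since $w_1\ne w_2$, Lemma 3 shows that $\lambda\ne1$ and that (3) holds. Thus $\eta$ is a collision, and its two outgoing strands have stretching factor one.

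An outgoing strand with velocity $a'$ has intercept
$$c_1+(w_1-a')\tau'=c_1+\frac{w_1-a'}{w_2-w_1}(c_1-c_2).$$
This is a rational affine combination of $c_1$ and $c_2$. Together with $c_3,\dots,c_d$, it therefore forms an affinely independent set in $\mathcal V$.

Since $C^{\rm an}$ is a tree, the two outgoing strands enter different components of $U\cap\gamma^{-1}\{\operatorname{val}\xi>\tau'\}$. Hence every such component is good and has degree less than $d$. The claim follows by induction.

By the claim and (ii), every component of $C^{\rm an}\setminus\mathsf G$ has one boundary point. So $\mathsf G$ is connected. It contains the points $p_i$, since $\gamma(p_i)=[v_i]$. Only finitely many regions have degree greater than one, so there are finitely many collisions. All sources and collisions have times in $\mathcal V$ and positions in $\mathcal V^2$.

**Step 6: the marks.** Let $\eta_j$ be the retraction of $z_j$ to $\mathsf G$. Suppose that $\eta_j$ is a source, a collision, or the endpoint of an end. In the last case the end has velocity zero and $u_j(\ell)=0$, because both sides of (2) lie in $T$. In each case, Step 2 and (7) give $x_j\in\mathcal V^2$, contrary to (iii).

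So $\eta_j$ lies inside an edge, and (7) is the condition required of a mark.

If $\eta_i=\eta_j$ for some $i\ne j$, let $\rho$ be the time of this point. Then $\mathcal V+\mathbb Q\rho$ contains both coordinates of $x_i$ and of $x_j$. Its dimension is then at least $r+2$, which is impossible.

Thus the solution has a diagram $G$. In genus zero, the $2e$ coordinates on the right side of (4) are linearly independent over $\mathbb Q$. Hence $\det A\ne0$, and $m(G)\neq0$ by Lemma 2. ∎

## 7. Patchworking

**Proposition 5.** *In any genus, a diagram $G$ with $m(G)\ne0$ is the diagram of exactly $m(G)$ solutions over $K$.*

### 7.1. A family of covers

We first work over $\mathbb C$. Order the two outgoing edges of each collision $V$, and put
$$\lambda_V^0=\frac{b'-a}{a-a'},$$
where $a$ is the velocity of the first incoming edge. By (3), this number is defined and differs from $0$ and $1$. Let $\lambda_V$ be a parameter near $\lambda_V^0$.

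To each vertex $V$ attach a sphere $C_V$, with one special point for each incident edge.

* For a source, $C_V=\mathbb P$. An edge of colour $\ell$ is attached at $\ell$, and near that point we put $\psi_V=\xi_\ell$.
* For a collision, $\psi_V=\psi_{\lambda_V}(t)$. The first and second incoming edges are attached at $0$ and $\infty$. The outgoing edges are attached at $1$ and $\lambda_V$.
* For the $j$-th mark, $\psi_V=t$. The incoming edge is attached at $\infty$ and the outgoing edge at $0$. We put $z_j=1$.

Ends give marked points, among them the $p_i$. For a bounded edge $E$ from $V$ to $V'$, use the local coordinates $\alpha=\psi_V$ and $\beta=1/\psi_{V'}$. Join the two spheres by the neck $\alpha\beta=s_E$. This is the usual plumbing family of nodal curves of genus $g$, with parameters $(s,\lambda)$ near $(0,\lambda^0)$.

On each curve there is a unique $\mathbb C^2$-valued differential $\omega$ whose only poles are simple poles of residue $v_i$ at $p_i$, and whose period around the neck $E$, oriented by $\alpha$, is $2\pi i\,v(E)$. It depends holomorphically on $(s,\lambda)$. Indeed, residues and neck periods identify the logarithmic differentials with the flows on $G$. This is clear at $s=0$, and so it holds nearby.

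On the neck $E$,
$$\omega=\Bigl(v(E)+\sum_{i\ge1}(A_i\alpha^i+B_i\beta^i)\Bigr)\frac{d\alpha}\alpha ,$$
with coefficients holomorphic in the parameters. So the integral of $\omega$ across the neck is
$$v(E)\log s_E+\text{a holomorphic function of }(s,\lambda). \tag{8}$$

Now take a parameter $q_V\in\mathbb C^*$ for each event, put $q_V=1$ for each source, and set
$$s_E=q_{V'}/q_V .$$
Let $B$ be the germ at $(0,\lambda^0)$ of the closure of this locus. Let $B^\circ\subset B$ be the part where all $s_E\neq0$. Each $q_V$ is the product of the $s_E$ along a directed path from a source, so it is holomorphic on $B$.

Over $B$, define $\gamma$ to be the identity on the source spheres, and define it by $\xi\circ\gamma=q_V\psi_V$ on the event spheres. These definitions agree on the necks. We obtain a family of stable maps $(C_{q,\lambda},\gamma)$ of degree $e$ to $\mathbb P$.

### 7.2. The equations

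**Lemma 6.** *There is a holomorphic function $\lambda(s)$ with $\lambda(0)=\lambda^0$ such that, on $B^\circ$, we have $[\omega]=\gamma$ if and only if $\lambda=\lambda(s)$.*

*Proof.* Let $\theta$ be $\omega$ modulo the line $\gamma$. Its poles at the $p_i$ cancel, since $v_i\in\gamma(p_i)$. So $\theta\in H^0(\Omega\otimes\gamma^*Q)$, where $\Omega$ is the dualizing sheaf. We must determine when $\theta=0$.

On the necks and event spheres of a given colour, $\theta$ is represented by the holomorphic form $\omega_X-(\xi\circ\gamma)\omega_Y$. This trivialization of $Q$ allows us to speak of neck periods.

*A section whose neck periods all vanish is zero.* Indeed, the spaces $H^0(\Omega\otimes\gamma^*Q)$ form a vector bundle over $B$, because the corresponding $H^1$ is dual to $H^0(\gamma^*Q^{-1})=0$. At $s=0$, a section with zero residues at the nodes restricts to a section of $\mathcal O(-1)$ on each source sphere and of $\mathcal O(-2)$ on each event sphere. So it vanishes. The period map is thus injective at the origin, and hence nearby.

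For a collision $V$, put
$$F_V(s,\lambda)=\frac1{2\pi i}\oint\psi_V\,\omega_Y,$$
integrating over a small fixed circle around $t=0$ in $C_V$. This function is holomorphic in all the plumbing parameters. The form $\omega_X$ has period zero on this circle. So the period of $\theta$ on the first incoming neck of $V$ is $\pm2\pi i\,q_VF_V$. Thus $\theta=0$ implies that all $F_V$ vanish.

Conversely, suppose that all $F_V$ vanish. At each event, Cauchy's theorem says that the incoming and outgoing periods of $\theta$ have the same sum, where ends contribute zero. By descending induction on time, all neck periods vanish. Hence $\theta=0$.

Finally, (5) gives $F_V(0,\lambda)=(a-b')+(a-a')\lambda_V$, and $a\ne a'$. The implicit function theorem completes the proof. ∎

Assume that $\lambda=\lambda(s)$. The only possible map with $d\log f=\omega$ that satisfies (2) for $j=1$ is
$$f(z)=P_1\,\phi_1(\gamma(z_1))\exp\int_{z_1}^z\omega .$$
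The periods around the necks and the punctures lie in $2\pi i\,\mathbb Z^2$. So $f$ is single-valued exactly when $\exp\oint\omega=1$ on lifts of the $g$ basic cycles of $G$.

If $V$ is the $j$-th mark, then $\phi_j(\gamma(z_j))$ is $q_V^{u_j(\ell)}$ times a holomorphic $T$-valued function. Hence, by (8), single-valuedness and the remaining conditions (2) together take the form
$$q^A\,H(s)=(1,\dots,1,\;P_2/P_1,\dots,P_r/P_1). \tag{9}$$
Here $q\mapsto q^A$ is the monomial map given by the matrix $A$ of §4, and $H$ is holomorphic near $s=0$ with values in $(\mathbb C^*)^{2e}$.

### 7.3. Passage to $K$

Call parameters $(q,\lambda)$ with values in $K$ *admissible* if $\operatorname{val}q_V=\tau_V$ and $\bar\lambda=\lambda^0$. Then all $\operatorname{val}s_E$ are positive. Substitution into power series gives a local homomorphism from $\mathcal O_{B}$ to the valuation ring of $K$. We obtain a cover $(C_{q,\lambda},\gamma)$ over $K$, whose reduction has dual graph $G$ with edge lengths $\operatorname{val}s_E$.

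The conclusions of §7.2 hold for these covers. To see this, note that the kernel of the homomorphism is the ideal of an irreducible analytic germ $B'\subset B$ meeting $B^\circ$. Our conditions are either algebraic conditions on the pointed cover or analytic equations in $(s,\lambda)$. By the analytic Nullstellensatz, such an equation holds at the $K$-point if and only if it holds on $B'\cap B^\circ$. The same applies to the identities expressing the ratios $\operatorname{ev}_j/\operatorname{ev}_1$ as components of $q^AH(s)$.

So admissible parameters satisfying $\lambda=\lambda(s)$ and (9) give a solution. On the neck $E$ we have $\xi\circ\gamma=q_V\alpha$, and $h$ has slope $v(E)$. Thus $G$, with the additional ends at the sources, lies in $\gamma^{-1}(\mathsf S)$ with the prescribed times and positions. It is the whole preimage, since it already has degree $e$ over $\mathsf S$. The solution therefore has diagram $G$.

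The next lemma gives the converse.

**Lemma 7.** *Take a solution together with an identification of its diagram with $G$. Then its pointed cover $(C,\gamma)$ is isomorphic, compatibly with the identification, to $(C_{q,\lambda},\gamma)$ for unique admissible parameters.*

*Proof.* A general point of each ray of $\mathsf S$ has $e$ preimages. So $\gamma$ has local degree one on $\mathsf G$, except at collisions, where it has local degree two.

At the $j$-th mark we must take $q_V=\xi(\gamma(z_j))$.

At a collision, the ordered edges fix the coordinate $t$ on the reduction. The requirement that $\xi\circ\gamma/q_V$ reduce to some $\psi_{\bar\lambda}$ fixes the leading term of $q_V$. Lemma 3 gives $\bar\lambda=\lambda_V^0$.

The two simple critical points of $\psi_{\bar\lambda}$ lift to two critical points of $\gamma$. We must choose $q_V,\lambda_V$ so that their critical values are
$$\xi_\pm=-q_V(1+\lambda_V)\pm2q_V\sqrt{\lambda_V}.$$
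These values determine the sum and the product of $q_V$ and $q_V\lambda_V$. The two numbers have different prescribed leading terms, because $\lambda_V^0\neq1$. So $q_V$ and $\lambda_V$ exist and are unique.

It remains to construct the isomorphism. In both curves, a small neighbourhood of the collision is a double cover of an annulus, branched at $\xi_\pm$ and split over both ends. A unit on an annulus is a power of $\xi$ times a square, and the splitting forces this power to be even. So both covers are given by $y^2=(\xi-\xi_+)(\xi-\xi_-)$.

Exactly one of the two isomorphisms between these covers preserves the first incoming edge. On the reduction it has the form $t\mapsto ct$ and preserves $\psi_{\bar\lambda}$. Hence $c=1$, and it preserves the outgoing edges too.

On the annulus or disc belonging to an edge, and on a small neighbourhood of a source, $\gamma$ is an isomorphism onto its image. There the two covers are uniquely isomorphic over $\mathbb P$. These local isomorphisms agree on overlaps, so they glue. The result is algebraic by GAGA. ∎

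For a solution with diagram $G$, the form $d\log f$ has residue $v(E)$ on each edge $E$. So it is the form $\omega$ of §7.1. We have therefore obtained a bijection between

* pairs consisting of a solution and an identification of its diagram with $G$, and
* solutions $q\in(K^*)^{2e}$ of (9) with $\operatorname{val}q=\tau$.

### 7.4. The count

By Lemma 2, $\det A\neq0$. Replace $H(s)$ by $H(0)$ in (9). The resulting binomial system has exactly $|\det A|$ solutions $q^0$. By (4), all of them have valuation $\tau$.

Let $\mathfrak m$ be the maximal ideal of the valuation ring. For $\operatorname{val}q=\tau$, put
$$L(q)=-A^{-1}\log\bigl(H(s(q))/H(0)\bigr)\in\mathfrak m^{2e}.$$
Then $q$ solves (9) if and only if $q\exp(-L(q))$ is one of the $q^0$.

For fixed $q^0$, write $q=q^0\exp y$ with $y\in\mathfrak m^{2e}$. The condition becomes $y=L(q^0\exp y)$. Let $\kappa=\min_E\operatorname{val}s_E>0$. The map $y\mapsto L(q^0\exp y)$ takes values of valuation at least $\kappa$, and it raises the valuation of differences by at least $\kappa$. So it has exactly one fixed point. Hence there are exactly $|\det A|$ pairs.

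An automorphism of a solution commutes with $\gamma$ and fixes $z_1$, where $\gamma$ is unramified. So it is the identity. Each solution therefore occurs in exactly $|\operatorname{Aut}G|$ pairs, and the number of solutions is
$$\frac{|\det A|}{|\operatorname{Aut}G|}=m(G).$$
This proves Proposition 5. Together with Proposition 4, it proves the Main Theorem. ∎

## 8. A numerical check

This hand computation is not used in the proofs, and we only summarize it.

Take $\Pi=[0,3]\times[0,2]$, $g=0$ and $k=2$. Choose seven points far apart in a narrow vertical strip. Call a connected component of the union of the non-vertical edges a *floor*. After dividing by $|\operatorname{Aut}\Delta|$, one finds the following contributions.

| Diagrams | Total weight |
|---|---|
| Two floors joined by a vertical collision $(2,-2)\to(1,-1)$ | 36 |
| Two floors joined by $(3,-1)\to(1,1)$ or $(1,-3)\to(-1,-1)$ | 14 + 14 |
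| One floor covering the horizontal axis twice, with two branch vertices | 76 |
| One such floor, branched at a single five-valent source | 4 |

The sum is $144$, the value given by Kazarian's formula for two cusps [Kaz]. The one-floor diagrams contribute $2\cdot40$. Here $40$ is Clebsch's classical number of ways to write a general binary sextic as a square plus a cube.
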